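\documentclass[reqno,12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ser}[1]{#1\langle\!\langle X\rangle\!\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\supp}{supp}

\title[Rational Pólya series are unambiguous]
  {An elementary proof that rational Pólya series are unambiguous}
\author{Claude}
\date{Autonomous unpublished manuscript}

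\begin{document}

\begin{abstract}
  Bell and Smertnig proved Reutenauer's conjecture that a noncommutative rational series is unambiguous if its nonzero coefficients lie in a finitely generated multiplicative group.
  We give a short proof of their full theorem, over every completely integrally closed domain and in every characteristic.
  It uses no unit equations, no Burnside-type theorem, and no prior knowledge of the univariate case.
  Instead, a pigeonhole argument with finitely many absolute values shows that any component of the left linear hull pairs with any component of the right linear hull in rank at most one.
  An unambiguous automaton can be read off from these pairings.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a field $K$, and consider the expansion $S=\sum_{n\ge0}s(n)x^n$ of a rational function over $K$ that is regular at the origin.
One calls $S$ a \emph{Pólya series} if some finitely generated subgroup of $K^\times$ contains every nonzero $s(n)$.
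These series were classified by Pólya \cite{Pol21} over $\bQ$, by Benzaghou \cite{Ben70} over number fields, and by Bézivin \cite{Bez87} in general.

\begin{theorem}[Pólya; Benzaghou; Bézivin]\label{t:univariate}
  For a Pólya series $\sum_{n\ge0}s(n)x^n$ over a field $K$, there are $d\ge1$ and elements $\alpha_r\in K$, $\beta_r\in K^\times$, for $0\le r<d$, such that $s(kd+r)=\alpha_r\beta_r^k$ for all sufficiently large $k$.
\end{theorem}

Now let $R$ be a commutative domain with quotient field $K$, and let $\ser R$ be the ring of power series in a finite non-empty set $X$ of noncommuting variables.
A rational series in $\ser R$ is again called a \emph{Pólya series} if its nonzero coefficients lie in a finitely generated subgroup of $K^\times$.
The evident examples are the \emph{unambiguous} rational series, which are built without ever adding two nonzero coefficients (see Section~\ref{s:prelim}).
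Reutenauer \cite{Reu79} conjectured in 1979 that there are no others.
Bell and Smertnig \cite[Theorem 1.2]{BS21} confirmed this in the form stated below.

Two more terms are needed for the statement.
The domain $R$ is \emph{completely integrally closed} if it contains every $\gamma\in K$ for which some nonzero $\lambda\in R$ satisfies $\lambda\gamma^m\in R$ for all $m\ge0$.
Fields and $\bZ$ are examples.
A series $a\in\ser\bZ$ is \emph{linearly bounded} if $\abs{a(w)}/\abs{w}$ is bounded on non-empty words $w$.

\begin{theorem}[Bell--Smertnig]\label{t:main}
  Suppose that $R$ is completely integrally closed.
  For a rational series $S\in\ser R$, conditions \textup{(a)--(e)} are equivalent.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $S$ has the Pólya property.
  \item Some unambiguous weighted automaton over $R$ recognizes $S$.
  \item $S$ is an unambiguous rational series over $R$.
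  \item The support $\cL$ of $S$ is a rational language, and
    \[
      S(w)=\lambda_1^{a_1(w)}\cdots\lambda_k^{a_k(w)}\qquad(w\in\cL)
    \]
    for suitable nonzero $\lambda_1,\dots,\lambda_k\in R$ and linearly bounded rational series $a_1,\dots,a_k\in\ser\bZ$ that vanish outside $\cL$.
  \item The Hadamard sub-inverse $\sum_{w\in\supp(S)}S(w)^{-1}w$ is rational over $K$.
  \end{enumerate}
\end{theorem}

The purpose of this paper is to give a short and elementary proof of Theorem~\ref{t:main}.
Theorem~\ref{t:univariate} comes out as a consequence.

The difficulty lies in (a)$\,\Rightarrow\,$(b) over a field.
In characteristic $0$, the proof in \cite{BS21} rests on the finiteness theorem for unit equations of Evertse and van der Poorten--Schlickewei, and hence on the Subspace Theorem.
In positive characteristic, it combines a theorem of Derksen and Masser with upper and lower bounds on the number of points of bounded height.
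Puch and Smertnig \cite{PS24} dispense with heights when the transition matrices are invertible, but still use unit equations.
Very recently, Guttenberg, Lhote, Shirmohammadi, and Worrell \cite{GLSW26} found a proof for $K=\bQ$ without unit equations, which also yields polynomial-space decision procedures.
They reduce to Pólya's univariate theorem by means of a Burnside-type theorem.
The latter builds on a separate finiteness criterion for quotients of matrix semigroups, and on bounds for torsion groups of rational matrices.

Our proof needs none of these results.
Write $S(w)=u\mu(w)v$.
Every row vector $u\mu(w)$ and every column vector $\mu(w')v$ multiply to a coefficient of $S$.
Cover the row vectors by finitely many subspaces in which they are dense, and do the same for the column vectors.
Suppose that the product had rank $r\ge2$ on one pair of these subspaces.
Density of the rows then gives \emph{arbitrarily many} linear forms in general position, all with values in the same group (or zero) on the columns.
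The group is controlled by a \emph{fixed} number of absolute values, and at each of them at most $r-1$ of the forms can be unusually small on a given column.
So two forms have comparable size at every absolute value, and their ratio lies in a finite set.
This confines the columns to finitely many hyperplanes, contrary to density.
Thus all the ranks are at most one, and $S(w)$ factors letter by letter.

Several ingredients have earlier sources.
The covering by subspaces is the \emph{linear hull} of \cite{BS21}; see also \cite{CP17}.
Bilinear forms on pairs of left and right components are used in \cite{GLSW26}, as is an automaton that combines a forward and a backward deterministic computation.
The latter device is Schützenberger's bimachine \cite{Sch61}.
The pigeonhole step is that of Runge's method, in the higher-dimensional form given by Levin \cite[Theorem 4]{Lev08}.
What is new, to our knowledge, is the observation that one hull supplies enough linear forms to apply Runge's method to the other (Lemma~\ref{l:rank}).

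The remaining implications are much easier, and over fields they largely go back to Reutenauer \cite{Reu79,Reu80}; see also \cite[Chapter 6]{BR11}.
We prove all that are needed.
Beyond basic algebra, we quote only the textbook facts (F1)--(F3) of Section~\ref{s:prelim}.

\subsection*{Notation}
We write $X^*$ for the set of words, $1$ for the empty word, and $\abs w$ for the length of $w$.
The coefficient of $w$ in a series $S$ is $S(w)$, and $\supp(S)=\{\,w:S(w)\ne0\,\}$.
A \emph{finitely generated domain} is a domain that is finitely generated as a ring.
All vector spaces have finite dimension.

\subsection*{Outline}
Section~\ref{s:prelim} fixes the terminology.
Section~\ref{s:hull} constructs the hulls, and Section~\ref{s:key} proves the rank bound.
In Section~\ref{s:ab} we deduce (a)$\,\Rightarrow\,$(b) over a field.
Conditions (c), (d), and (e) are treated in Sections~\ref{s:cd} and~\ref{s:hadamard}.
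In Section~\ref{s:together} we move the weights from $K$ into $R$ and finish the proofs of both theorems.

\section{Preliminaries: series, automata, and absolute values}\label{s:prelim}

The \emph{rational} series over $R$ are those obtained from polynomials by sums, products, and the star $S^*=\sum_{m\ge0}S^m$, which is defined when $S(1)=0$.
A sum $S+S'$ is \emph{unambiguous} if the two supports are disjoint.
A product $SS'$ is \emph{unambiguous} if no word has two factorizations $ww'$ with $w\in\supp(S)$ and $w'\in\supp(S')$.
A star $S^*$ is \emph{unambiguous} if no word has two factorizations into elements of $\supp(S)$.
Allowing only unambiguous operations gives the \emph{unambiguous rational series} over $R$.

A \emph{linear representation} of $S$ over $R$ consists of $u\in R^{1\times n}$, $v\in R^{n\times1}$, and a monoid homomorphism $\mu\colon X^*\to R^{n\times n}$ such that $S(w)=u\mu(w)v$ for all $w$.

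A \emph{weighted automaton} $\cA=(Q,I,E,T)$ over $R$ has a finite set of states $Q$ and weights $I,T\colon Q\to R$ and $E\colon Q\times X\times Q\to R$.
Its \emph{initial states}, \emph{terminal states}, and \emph{edges} are the arguments at which $I$, $T$, and $E$, respectively, are nonzero.
For a path $P$, possibly of length $0$, we let $E(P)$ be the product of its edge weights.
Its \emph{label} is the word spelled by its edges.
A path $P$ from an initial state $p$ to a terminal state $q$ is \emph{accepting}, and its \emph{value} is $I(p)E(P)T(q)\ne0$.
The automaton \emph{recognizes} $S$ if each $S(w)$ is the sum of the values of the accepting paths with label $w$.
This says precisely that $I$, $E$, and $T$, arranged into matrices, form a linear representation of $S$.

The automaton is \emph{unambiguous} if distinct accepting paths have distinct labels.
In that case the value of each accepting path is a coefficient of $S$.
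Deleting the states that lie on no accepting path affects neither the series nor unambiguity.
The resulting automaton is called \emph{trim}.

We use the following standard facts.
The trivial absolute value counts as a non-archimedean absolute value.
\begin{enumerate}[label=(F\arabic*)]
\item (Kleene; Schützenberger \cite[Chapters 1 and 3]{BR11}.)
  A language is rational if and only if a finite automaton accepts it.
  A series over $R$ is rational if and only if it has a linear representation over $R$.
\item (\cite[Chapter XII]{Lan02}.)
  An absolute value on a field $F$ extends to an algebraic closure $\overline F$.
  If it is non-archimedean and $L\subseteq\overline F$ is a finite extension of $F$, then $\abs{F^\times}$ has finite index in $\abs{L^\times}$.
\item Discrete subgroups of $\bR^s$ are finitely generated.
\end{enumerate}

\section{Linear hulls}\label{s:hull}

The little that we need about linear hulls can be proved directly, without introducing a topology.

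\begin{definition}
  A subset of a vector space $W$ is \emph{dense} in $W$ if it is not contained in a finite (possibly empty) union of proper subspaces of $W$.
\end{definition}

A surjective linear map sends dense sets to dense sets, because preimages of proper subspaces are proper.

\begin{lemma}\label{l:hull}
  For every subset $\Omega$ of a vector space $W$, there is a finite family $\cU$ of subspaces of $W$ with the following properties.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item The family $\cU$ covers $\Omega$, and $\Omega\cap U$ is dense in $U$ for each $U\in\cU$.
  \item If $\varphi\colon W\to W$ is linear and $\varphi(\Omega)\subseteq\Omega$, then $\varphi$ maps each member of $\cU$ into a member of $\cU$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We obtain (1) by induction on $\dim W$.
  If $\Omega$ is dense in $W$, take $\cU=\{W\}$.
  Otherwise finitely many proper subspaces $W_i$ cover $\Omega$, and we take the union of the families belonging to the subsets $\Omega\cap W_i\subseteq W_i$.

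  For (2), fix $U\in\cU$.
  The finitely many subspaces $U\cap\varphi^{-1}(U')$ with $U'\in\cU$ cover $\Omega\cap U$.
  By density, one of them equals $U$.
\end{proof}

\section{A key lemma}\label{s:key}

In this section $A$ is a finitely generated domain and $K$ is its quotient field.

The first lemma is classical in substance.
It is a form of Roquette's unit theorem \cite{Roq57}, and a similar choice of valuations appears in \cite{AS82}.
For $K=\bQ$ it is immediate: then $A=\bZ[1/f]$, and one takes the usual absolute value and the $p$-adic ones for $p\mid f$.

\begin{lemma}\label{l:abs}
  There are absolute values $\abs\cdot_1,\dots,\abs\cdot_s$ on $K$, with $s\ge1$, such that
  \[
    B_C=\{\,g\in A^\times : C^{-1}\le\abs g_\nu\le C\text{ for }\nu=1,\dots,s\,\}
  \]
  is finite for every $C\ge1$.
\end{lemma}

\begin{proof}
  Let $D_0$ be the prime ring of $K$, that is, $\bZ$ or $\mathbb F_p$.
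  Choose a transcendence basis $t_1,\dots,t_d$ of $K$ over its prime field.
  Let $F$ be the quotient field of the factorial ring $D=D_0[t_1,\dots,t_d]$, so that $N=[K:F]$ is finite.
  Let $0\ne f\in D$ be a common denominator for the minimal polynomials over $F$ of a finite set of generators of $A$.
  Then every element of $A$ is integral over $D[1/f]$.

  On $F$ consider the $\pi$-adic absolute values for the prime factors $\pi$ of $f$ in $D$, and the absolute value $2^{\deg}$ given by the total degree.
  In characteristic $0$, add the archimedean absolute value given by one embedding $F\to\mathbb C$.
  Extend each of these to $\overline F$.
  Our list consists of all the maps $g\mapsto\abs{\sigma(g)}$, where $\abs\cdot$ is one of these extensions and $\sigma$ is one of the finitely many $F$-embeddings $K\to\overline F$.

  By (F2), the non-archimedean members of the list have discrete value groups, so they take finitely many values on $B_C$.
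  It therefore suffices to fix $g_0\in B_C$ and to show that only finitely many $g\in B_C$ have the same non-archimedean absolute values as $g_0$.

  For such a $g$, put $h=g/g_0\in A$, and let $c$ be a coefficient of the minimal polynomial of $h$ over $F$.
  Since $D[1/f]$ is integrally closed, it contains $c$.
  The roots of the minimal polynomial are the elements $\sigma(h)$, and these have absolute value $1$ for each of the chosen non-archimedean absolute values on $\overline F$.
  Hence $\abs c\le1$ for each of them.
  The $\pi$-adic inequalities give $c\in D$, and the degree inequality then gives $c\in D_0$.
  In characteristic $0$ the roots also have archimedean absolute value at most $C^2$, so the integer $c$ is bounded by $(1+C^2)^N$ in absolute value.
  In every characteristic, this leaves finitely many minimal polynomials, since their degree is at most $N$.
  So there are finitely many $h$.
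\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{l:rank}
  Let $U$ and $V$ be $K$-vector spaces with a bilinear form $U\times V\to K$, written $(y,z)\mapsto yz$.
  Suppose that there are dense subsets $\Omega\subseteq U$ and $\Lambda\subseteq V$ with $yz\in A^\times\cup\{0\}$ for all $y\in\Omega$ and $z\in\Lambda$.
  Then the form has rank at most~$1$.
\end{lemma}

\begin{proof}
  Suppose that the rank is $r\ge2$.
  Factoring out the left and right kernels preserves the hypotheses.
  So we may assume that the form is non-degenerate and that $\dim U=\dim V=r$.

  Take the $s$ absolute values of Lemma~\ref{l:abs}, and put $m=s(r-1)+2$.
  By density we can choose $y_1,\dots,y_m\in\Omega$ one after another, each outside all the subspaces spanned by at most $r-1$ of its predecessors.
  Then any $r$ of these vectors form a basis of $U$.
  Choose $C\ge1$ such that $\sum_i\abs{c_i}_\nu\le C$ for every $\nu$, whenever $\sum_ic_iy_i$ is the expansion of some $y_j$ in one of these finitely many bases.

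  Let $z\in\Lambda$.
  For each $\nu$, sort the $m$ numbers $\abs{y_iz}_\nu$, breaking ties arbitrarily, and let $J_\nu$ be the set of indices of the $r-1$ smallest.
  If $i\notin J_\nu$, then expanding $y_j$ in the basis indexed by $J_\nu\cup\{i\}$ gives
  \begin{equation}\label{e:compare}
    \abs{y_jz}_\nu\le C\,\abs{y_iz}_\nu\qquad\text{for all }j.
  \end{equation}
  By the choice of $m$, there are two indices $i\ne j$ outside $J_1\cup\dots\cup J_s$.
  For these, \eqref{e:compare} holds for every $\nu$, and also with $i$ and $j$ exchanged.
  Thus either $y_iz=y_jz=0$, or both lie in $A^\times$ and their quotient lies in $B_C$.
  In both cases
  \begin{equation}\label{e:hyperplane}
    (y_i-gy_j)z=0\qquad\text{for some }g\in B_C.
  \end{equation}

  Since $r\ge2$, the vectors $y_i$ and $y_j$ are linearly independent, so \eqref{e:hyperplane} defines a proper subspace of $V$.
  There are only finitely many triples $(i,j,g)$, and the corresponding subspaces cover $\Lambda$.
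  This contradicts the density of $\Lambda$.
\end{proof}

\begin{example}
  Density is needed on both sides.
  The rows $(2^n,3^n)$ are dense in $\bQ^{1\times2}$, the two standard columns span $\bQ^{2\times1}$, and all their products are units of $\bZ[1/6]$.
  Yet the form has rank $2$.
\end{example}

\section{Proof of \texorpdfstring{\textup{(a)}$\,\Rightarrow\,$\textup{(b)}}{(a)=>(b)} over a field}\label{s:ab}

\begin{proposition}\label{p:field}
  If $K$ is a field and $S\in\ser K$ is a Pólya series, then some unambiguous weighted automaton over $K$ recognizes $S$.
\end{proposition}

\begin{proof}
  Let $(u,\mu,v)$ be any linear representation of $S$, and let $G\le K^\times$ be a finitely generated group containing the nonzero coefficients.
  The ring $A$ generated by $G$ and the entries of $u$, $v$, and the $\mu(x)$ is a finitely generated domain with $G\subseteq A^\times$.
  We may replace $K$ by the quotient field of $A$.

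  Apply Lemma~\ref{l:hull} to $\Omega=u\mu(X^*)$ and to $\Lambda=\mu(X^*)v$.
  This gives a family $\cU$ of spaces of rows and a family $\cV$ of spaces of columns.
  Choose $U_{\mathrm{in}}\in\cU$ containing $u$ and $V_{\mathrm{out}}\in\cV$ containing $v$.
  For all $x\in X$, $U\in\cU$, and $V\in\cV$, choose members $U\cdot x\in\cU$ and $x\cdot V\in\cV$ with
  \[
    U\mu(x)\subseteq U\cdot x\qquad\text{and}\qquad\mu(x)V\subseteq x\cdot V.
  \]

  Let $Q=\cU\times\cV$ and $q=(U,V)\in Q$.
  The product of a row in $\Omega$ and a column in $\Lambda$ is a coefficient of $S$.
  By Lemma~\ref{l:rank}, applied to $\Omega\cap U$ and $\Lambda\cap V$, the product $U\times V\to K$ has rank at most $1$.
  Hence there are $y_q\in U$ and $z_q\in V$ with
  \begin{equation}\label{e:split}
    yz=(yz_q)(y_qz)\qquad\text{for all }y\in U,\ z\in V.
  \end{equation}
  Indeed, in rank $0$ take both vectors to be zero.
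  In rank $1$ choose them with $y_qz_q=1$; then \eqref{e:split} is the vanishing of a $2\times2$ minor.

  Define an automaton with state set $Q$ by
  \begin{alignat*}{2}
    I(q)&=uz_q &\qquad&\text{if }q=(U_{\mathrm{in}},V),\\
    E(p,x,q)&=y_p\mu(x)z_q &&\text{if }p=(U,x\cdot V)\text{ and }q=(U\cdot x,V),\\
    T(q)&=y_qv &&\text{if }q=(U,V_{\mathrm{out}}),
  \end{alignat*}
  where $U\in\cU$ and $V\in\cV$ are arbitrary.
  All other weights are zero.

  Let $w=x_1\cdots x_l$ with $x_i\in X$.
  The states $q_i=(U_i,V_i)$ of an accepting path with label $w$ must satisfy
  \[
    U_0=U_{\mathrm{in}},\quad U_i=U_{i-1}\cdot x_i,\qquad
    V_l=V_{\mathrm{out}},\quad V_{i-1}=x_i\cdot V_i\qquad(1\le i\le l).
  \]
  These recursions have exactly one solution $q_0,\dots,q_l$, so the automaton is unambiguous.
  For this solution we have $v_i:=\mu(x_{i+1}\cdots x_l)v\in V_i$, as well as $u\in U_0$ and $y_{q_{i-1}}\mu(x_i)\in U_i$.
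  Thus \eqref{e:split} gives
  \begin{align*}
    S(w)=uv_0&=I(q_0)\,(y_{q_0}v_0),\\
    y_{q_{i-1}}v_{i-1}=\bigl(y_{q_{i-1}}\mu(x_i)\bigr)v_i&=E(q_{i-1},x_i,q_i)\,(y_{q_i}v_i).
  \end{align*}
  Since $y_{q_l}v_l=T(q_l)$, we conclude that
  \[
    S(w)=I(q_0)E(q_0,x_1,q_1)\cdots E(q_{l-1},x_l,q_l)T(q_l).
  \]
  The right side is the value of the accepting path with label $w$ if there is one, and is zero otherwise.
  So the automaton recognizes $S$.
\end{proof}

\section{Proof of \texorpdfstring{\textup{(b)}$\,\Rightarrow\,$\textup{(c)} and \textup{(b)}$\,\Rightarrow\,$\textup{(d)}}{(b)=>(c) and (b)=>(d)}}\label{s:cd}

In this section and the next, $R$ may be any domain.
The first implication is due to Reutenauer \cite{Reu80}.
As in \cite{BS21}, it follows from the usual McNaughton--Yamada recursion.

\begin{proposition}\label{p:c}
  Condition \textup{(b)} implies \textup{(c)}.
\end{proposition}

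\begin{proof}
  Take a trim unambiguous automaton over $R$ for $S$.
  A path is then determined by its endpoints and its label, since it can be extended to an accepting path.
  For $p,q\in Q$ and $Y\subseteq Q$, consider the non-empty paths from $p$ to $q$ whose intermediate states lie in $Y$.
  Let $S^Y_{p,q}$ be the sum of their labels, each multiplied by the weight of its path.

  We show by induction on $\abs Y$ that these series are unambiguous rational.
  For $Y=\emptyset$ they are polynomials.
  For $r\notin Y$, cutting paths at their intermediate visits to $r$ gives
  \[
    S^{Y\cup\{r\}}_{p,q}=S^Y_{p,q}+S^Y_{p,r}\,(S^Y_{r,r})^*\,S^Y_{r,q}.
  \]
  A factorization of a word in the star, or in either product, yields a path with that label and with prescribed endpoints.
  This path is unique, and its visits to $r$ determine the factorization.
  So these operations are unambiguous.
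  The sum is unambiguous too, because the paths of the second summand have $r$ as an intermediate state and those of the first do not.

  Finally, the summands of $S=S(1)+\sum_{p,q}I(p)T(q)S^Q_{p,q}$ have disjoint supports, because the automaton is unambiguous.
\end{proof}

\begin{proposition}\label{p:d}
  Condition \textup{(b)} implies \textup{(d)}.
\end{proposition}

\begin{proof}
  Take an unambiguous automaton over $R$ for $S$, and let $\lambda_1,\dots,\lambda_k$ be the distinct nonzero values of $I$, $E$, and $T$.
  The set $\cL=\supp(S)$ consists of the labels of accepting paths, so it is rational by (F1).
  For $w\in\cL$, let $a_i(w)$ count the occurrences of $\lambda_i$ among the $\abs w+2$ initial, edge, and terminal weights on the accepting path of $w$.
  Put $a_i(w)=0$ for $w\notin\cL$.
  Then $a_i$ is linearly bounded and the formula in (d) holds.

  To see that $a_i$ is rational, let $(u,\mu,v)$ be the linear representation formed by the weights.
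  In $u$, $v$, and each $\mu(x)$, replace every entry by a $2\times2$ integer block: $\lambda_i$ by $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, every other nonzero entry by the identity, and $0$ by the zero matrix.
  For the resulting block matrices, $\tilde u\tilde\mu(w)\tilde v$ equals $M^{a_i(w)}$ if $w\in\cL$ and vanishes otherwise.
  Its upper right entry is $a_i(w)$.
  So the first row of $\tilde u$, the homomorphism $\tilde\mu$, and the second column of $\tilde v$ form a linear representation of $a_i$ over $\bZ$.
\end{proof}

\section{The Hadamard sub-inverse}\label{s:hadamard}

The second half of the next proof follows \cite{BS21}, except that Lemma~\ref{l:abs} now supplies the finite generation of the unit group.

\begin{proposition}\label{p:e}
  For a rational series $S\in\ser R$, condition \textup{(b)} implies \textup{(e)}, and \textup{(e)} implies \textup{(a)}.
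\end{proposition}

\begin{proof}
  Inverting every nonzero weight of an unambiguous automaton for $S$ gives an automaton over $K$ for the sub-inverse.
  This proves the first claim.

  Now assume (e).
  Choose linear representations of $S$ and of its sub-inverse, and let $A\subseteq K$ be the ring generated by their finitely many defining entries.
  Every nonzero coefficient of $S$ lies in $A^\times$.
  By Lemma~\ref{l:abs}, the homomorphism
  \[
    A^\times\to\bR^s,\qquad g\mapsto(\log\abs g_1,\dots,\log\abs g_s),
  \]
  has finite kernel and discrete image.
  Hence $A^\times$ is finitely generated by (F3).
\end{proof}

\section{Putting the pieces together}\label{s:together}

It remains to move the weights into $R$.
As in \cite{BS21}, complete integral closure enters through pumping.
We apply it directly to the automaton, and then use loop erasure to regroup the weights.

\begin{proposition}\label{p:descent}
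  Let $R$ be completely integrally closed.
  If $S\in\ser R$ is recognized by an unambiguous weighted automaton over $K$, then it is recognized by one over $R$.
\end{proposition}

\begin{proof}
  Let $\cA=(Q,I,E,T)$ be a trim unambiguous automaton over $K$ for $S$.
  Let $c$ be a closed path, and let $\lambda$ be the value of an accepting path through its base state.
  Inserting $m$ copies of $c$ shows that $\lambda E(c)^m$ is a nonzero coefficient of $S$ for every $m\ge0$.
  Hence $E(c)\in R$.

  We define an automaton $\cA'=(Q',I',E',T')$ over $R$.
  Its states are the finitely many paths of $\cA$ that start at an initial state and repeat no state.
  Those of length $0$ have initial weight $1$, and the others have initial weight $0$.
  If $P\in Q'$ runs from $p_0$ to $p$, put
  \[
    T'(P)=I(p_0)E(P)T(p).
  \]
  This is zero or a coefficient of $S$, so it lies in $R$.
  For each edge $e=(p,x,q)$ of $\cA$, write $Pe=P'c$, where $P'$ is the shortest initial segment of $Pe$ that ends at $q$.
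  Then $P'\in Q'$, and $c$ is a closed path, possibly of length $0$.
  Put
  \[
    E'(P,x,P')=E(c)\in R\setminus\{0\}.
  \]
  There are no other edges.

  The edges leaving $P$ correspond bijectively to the edges leaving its last state.
  So the paths $W$ of $\cA$ that start at an initial state correspond bijectively to the paths $W'$ of $\cA'$ that start at an initial state, and labels are preserved.
  If $W'$ ends at $P$, then induction on the length shows that $P$ has the same endpoints as $W$ and that $E(W)=E'(W')E(P)$.
  Thus $W'$ is accepting exactly when $W$ is, and their values then agree.
  Therefore $\cA'$ is unambiguous and recognizes $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Propositions~\ref{p:field} and~\ref{p:descent} give (a)$\,\Rightarrow\,$(b).
  By Propositions~\ref{p:c}, \ref{p:d}, and~\ref{p:e}, condition (b) implies each of (c), (d), and (e).

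  Each of these three implies (a).
  For (d) this is clear, and for (e) it is part of Proposition~\ref{p:e}.
  For (c), note that every nonzero coefficient produced by an unambiguous operation is a product of nonzero coefficients of its operands.
  So the nonzero coefficients of $S$ lie in the group generated by those of the finitely many polynomials from which $S$ is built.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univariate}]
  By Proposition~\ref{p:field}, the series is recognized by an unambiguous automaton, say with $n$ states.
  Put $d=n!$ and fix $r$.
  If $s(kd+r)=0$ for all large $k$, take $\alpha_r=0$ and $\beta_r=1$.
  Otherwise there is an accepting path of some length $k_0d+r\ge n$.
  It contains a closed path of length between $1$ and $n$, and some power $c$ of this closed path has length $d$.
  Inserting $j$ copies of $c$ gives $s((k_0+j)d+r)=s(k_0d+r)E(c)^j$ for all $j\ge0$, which is the claim with $\beta_r=E(c)$.
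\end{proof}

\end{document}
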